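# Short proofs of the split-point theorems for longest-match lexing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nidhögg characterized the bytes before which a longest-match scan can be split. He also proved that deciding this property modulo discarded tokens is PSPACE-complete. We give short proofs of both results at full strength. Treating a failed match as a token removes the separate analysis of failure. Split invariance then takes one induction, all the upper bounds come from one reachability problem, and one direct three-letter reduction gives both hardness statements.

## 1. Previous work and what is new

The paper [1] has two central results.

- **Exact splitting.** Cutting before certified bytes preserves the token stream, and the certificate is necessary (Theorems 1 and 2).
- **Splitting modulo discarded tokens.** Safety of a byte is decidable in singly exponential time, with counterexamples, and is PSPACE-complete (Theorems 5 and 6).

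We reprove both. Its other theorems, on two local tests (3 and 4) and literal vocabularies (7), then follow in a few lines each.

For exact splitting, the shortest earlier treatment I know is the sequel [2]. It proves the equivalence (ii) ⇔ (iii) below, whose proof we repeat, and splitting theorems for completely tokenizable inputs. Our gain here is modest: the induction needs no lemmas about token boundaries and also covers malformed input.

The substantial simplification concerns the second result, for which [1] has the only proof I know.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Describing the scanner | Three automata, each with a correctness lemma | One graph, one lemma |
| Comparing whole and split scans | Three products | One product |
| Bounding a counterexample | Trimming, group delays, two consistency conditions, extraction | One group identity |
| Exponential time, polynomial space, literal vocabularies | Three procedures, the last with a new scanner model | One reachability problem |
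| Hardness | Six letters, then a recoding and a simulation; correctness argued for four automata | Three letters directly; correctness argued once |

The theorems are Nidhögg's, and what is new is this route to them. Its ingredients have the following sources:

- Skipping an unmatched letter is the default rule of Lex.
- Computing lookahead from right to left goes back to bimachines. Li and Mamouras use it for tokenization [3].
- Deleting leading tokens from a counterexample occurs in [2].
- Lemma 3 is Schützenberger's argument for functional transducers [4]. Locating a mismatch with counters is also classical [5].
- The testers and wrappers of Section 5 are adapted from [1].

We use only two results without proof. One is Savitch's theorem, NPSPACE = PSPACE [6]. The other is Kozen's theorem that deciding whether a given list of complete DFAs accepts a common word is PSPACE-complete [7]. Both are also used in [1].

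## 2. Definitions and statements

A *token automaton* is a partial DFA over a finite alphabet $\Sigma$, with initial state $q_0$. Each accepting state $q$ has a *kind* $\tau(q)$ in a finite set $T$. Write $q\cdot x$ for the state reached from $q$ on $x$. A *token* is a nonempty accepted word $t$, and its kind is $\kappa(t)=\tau(q_0\cdot t)$.

As in [1], we assume some word is accepted, since otherwise every question below is trivial. We delete all states that are unreachable or cannot reach acceptance. This changes no token or kind. Let $n$ be the number of remaining states.

**The scan.** The *head* of a nonempty word is its longest prefix that is a token or a single letter. A letter that is not a token gets a new kind $\bot\notin T$. Define
$$\operatorname{scan}(\varepsilon)=\varepsilon,\qquad \operatorname{scan}(tr)=(\kappa(t),|t|)\operatorname{scan}(r)\quad\text{when $t$ is the head of $tr$.}$$

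The scanner of [1] halts where ours first emits $\bot$. Its output $\operatorname{tok}(w)$ is therefore the part of $\operatorname{scan}(w)$ before the first $\bot$. The word $w$ is completely tokenizable, or *complete*, exactly when no $\bot$ occurs.

A token is its own head. Since every prefix of $u$ is a prefix of $uv$, we also have:

> **(P)** If the head of $uv$ is a prefix of $u$, then it is the head of $u$.

**Certified letters.** The state $q_0$ is *re-entrant* if $q_0\cdot x=q_0$ for some nonempty $x$. A letter $b$ is *certified* if no state other than $q_0$ has a $b$-transition, and $q_0$ is not re-entrant if it has one.

**Theorem A** ([1], Theorems 1 and 2). *The following are equivalent:*

- (i) *$b$ is certified;*
- (ii) *no token contains $b$ after its first position;*
- (iii) *every occurrence of $b$ in every complete word begins an emitted token.*

*If $w=w_0w_1\cdots w_m$ and each of $w_1,\dots,w_m$ begins with a certified letter, then*
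$$\operatorname{scan}(w)=\operatorname{scan}(w_0)\cdots\operatorname{scan}(w_m).$$
*In particular, if $w$ is complete, so is every $w_i$, and $\operatorname{tok}(w)=\operatorname{tok}(w_0)\cdots\operatorname{tok}(w_m)$.*

**Safe letters.** Fix a set $I\subseteq T$ of *discarded* kinds. Let $\operatorname{out}(w)$ be $\operatorname{scan}(w)$ with the pairs of discarded kind deleted. The kind $\bot$ is never discarded.

A *violation* for $b$ is a pair $(u,v)$ such that $v$ begins with $b$, the word $uv$ is complete, and
$$\operatorname{out}(uv)\ne\operatorname{out}(u)\operatorname{out}(v).$$
The letter $b$ is *safe modulo $I$* if it has no violation.

This is the notion of [1]. That definition excludes empty $u$, which never gives a violation. It also requires $u$ and $v$ to be complete. Here this follows from equality of the outputs, because $\operatorname{out}(uv)$ contains no $\bot$.

**Theorem B** ([1], Theorems 5 and 7). *Given the automaton, $I$ and $b$, safety is decidable in PSPACE. It can be decided, and a violation returned if one exists, in time $2^{O(n)}\operatorname{poly}(|\Sigma|,|T|)$. If the tokens are given as a finite list of words with kinds, polynomial time suffices for both tasks.*

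**Theorem C** ([1], Theorem 6). *Safety is PSPACE-complete. Over three letters, it remains PSPACE-hard in each of these cases:*

- (a) *there is one kept and one discarded kind, and every word is complete;*
- (b) *there is a single kind, which is discarded.*

## 3. Exact splitting

**Proof of Theorem A.** The states reached by nonempty words are the states other than $q_0$, together with $q_0$ if it is re-entrant. So (i) says that $q_0\cdot xb$ is undefined for every nonempty $x$. Every state can reach acceptance, so $q_0\cdot xb$ is defined exactly when $xb$ is a prefix of a token. Hence (i) ⇔ (ii).

A complete word is the concatenation of its emitted tokens, so (ii) ⇒ (iii). A token is a complete word that is emitted whole, so (iii) ⇒ (ii).

For the identity, it suffices to show $\operatorname{scan}(uv)=\operatorname{scan}(u)\operatorname{scan}(v)$ whenever $v$ begins with a certified letter. Induct on $|u|$, the empty case being trivial. By (ii), the head $t$ of $uv$ does not reach $v$, so $u=tu'$. By (P), $t$ is also the head of $u$. Thus
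$$\operatorname{scan}(uv)=(\kappa(t),|t|)\operatorname{scan}(u'v)=(\kappa(t),|t|)\operatorname{scan}(u')\operatorname{scan}(v)=\operatorname{scan}(u)\operatorname{scan}(v).\qquad\blacksquare$$

Reading the identity up to its first $\bot$ gives the corollary on malformed input in [1]. The same step also locates violations.

**Lemma 1.** *If $b$ is unsafe, it has a violation $(u,v)$ in which $u$ is nonempty and the head of $uv$ is a token longer than $u$.*

*Proof.* Take a violation with $u$ shortest. Then $u$ is nonempty. If the head $t$ of $uv$ were a prefix of $u$, say $u=tu'$, then (P) would make $(u',v)$ a violation. So $|t|>|u|\ge1$, and $t$ is a token. ∎

## 4. The upper bounds

### The scanner as a graph

Add a non-accepting sink to make all transitions defined. Let $Q$ be the resulting set of $n+1$ states, and $F$ the set of accepting states. Put $\tau(q)=\bot$ for $q\notin F$.

For a word $v$, define
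$$R(v)=\{q\in Q: q\cdot x\in F\text{ for some nonempty prefix $x$ of $v$}\}.$$
These sets satisfy
$$R(\varepsilon)=\varnothing,\qquad R(av)=\{q:q\cdot a\in F\cup R(v)\}.\tag{1}$$
Let $\mathcal R$ be any family of subsets of $Q$ that contains every $R(v)$.

The graph $G$ has vertices $(q,R,k)\in Q\times\mathcal R\times\tau(Q)$. The components stand for the current state, the set $R(v)$ of the unread input $v$, and the kind of the head being read. A vertex is *initial* if $q=q_0$ and *final* if $R=\varnothing$. An *accepting path* runs from an initial vertex to a final one.

There is an edge from $(q,R,k)$ to $(q',R',k')$ reading $a$ when $R=\{p:p\cdot a\in F\cup R'\}$ and one of the following holds:

- **continue:** $q\cdot a\in R'$, $\;q'=q\cdot a$ and $k'=k$;
- **end:** $q\cdot a\notin R'$, $\;q'=q_0$ and $k=\tau(q\cdot a)$.

If $k\in I$, the edge prints nothing. Otherwise a continue edge prints a new symbol $\bullet$, and an end edge prints $k$. We write a pair $(k,\ell)$ as $\bullet^{\ell-1}k$. This encodes sequences of pairs injectively, so we may regard $\operatorname{out}(w)$ as a word.

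**Lemma 2.** *Every word $w$ is read by an accepting path of $G$, and every such path prints $\operatorname{out}(w)$.*

*Proof.* Consider such a path. By (1), applied from right to left, its second component is $R(v)$ whenever $v$ is the unread suffix.

Suppose $w$ is nonempty, with head $t$. For $w=xv$ with $x$ nonempty, the condition $q_0\cdot x\in R(v)$ says that $w$ has a token prefix longer than $x$, that is, $|x|<|t|$. So the path takes continue edges along $t$, except for an end edge on the last letter. These edges force the third component to be $\kappa(t)$ before each letter of $t$. They therefore print $\operatorname{out}(t)$ and arrive at an initial vertex. By induction the path prints $\operatorname{out}(w)$.

Conversely, for any $w$, the values just determined satisfy all the edge conditions, with any third component at the last vertex. So an accepting path exists. ∎

### Comparing the two scans

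Form $G_b$ by concatenating two copies of $G$ at a letter $b$. Precisely, its initial vertices are those of the first copy, and its final vertices are those of the second. For each $b$-edge leaving an initial vertex of the second copy, add an edge with the same letter, output and target from each final vertex of the first copy.

An accepting path of $G_b$ reads a word $uv$ and changes copy on the first letter of $v$, which is $b$. By Lemma 2, it prints $\operatorname{out}(u)\operatorname{out}(v)$, and every pair $(u,v)$ with $v$ beginning with $b$ occurs.

Let $H$ be the product of $G$ and $G_b$. Its vertices are pairs, which are initial or final when both components are. Its edges are pairs of edges that read the same letter, where the edge of $G$ does not print $\bot$. It has
$$N\le 2(n+1)^4|\mathcal R|^2$$
vertices. A path $\pi$ of $H$ prints a word $h(\pi)$ in $G$ and a word $g(\pi)$ in $G_b$.

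The accepting paths of $H$ spell exactly the pairs $(u,v)$ with $uv$ complete and $v$ beginning with $b$. They print $h(\pi)=\operatorname{out}(uv)$ and $g(\pi)=\operatorname{out}(u)\operatorname{out}(v)$. Call an accepting path *bad* if $h(\pi)\ne g(\pi)$. Then the bad paths spell exactly the violations.

**Lemma 3.** *A shortest bad path has fewer than $2N$ edges.*

*Proof.* Otherwise it visits some vertex three times. Write it as $\alpha\beta\gamma\delta$, where $\beta$ and $\gamma$ are nonempty closed paths at that vertex. The accepting paths $\alpha\beta\delta$, $\alpha\delta$ and $\alpha\gamma\delta$ are shorter, so $h$ and $g$ agree on them. In the free group on the printed symbols,
$$h(\alpha\beta\gamma\delta)=h(\alpha\beta\delta)\,h(\alpha\delta)^{-1}\,h(\alpha\gamma\delta),$$
and the same identity holds for $g$. Distinct words are distinct in the free group, so $h$ and $g$ agree on $\alpha\beta\gamma\delta$. This is a contradiction. ∎

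**Proof of Theorem B.** Give each of the two outputs a register, and start both registers at the same number $j\in\{1,\dots,2N\}$. A register counts down as its output is printed. At the $j$-th printed symbol it stores that symbol in place of a number, and then never changes.

Equal outputs leave equal registers. Unequal outputs leave unequal registers if $j$ is the first position where they differ, including a position present in only one of them. Each edge prints at most one symbol per output, so for a shortest bad path this $j$ is at most $2N$ by Lemma 3. Hence:

> $b$ is unsafe if and only if, in $H$ extended by the registers, a final vertex with unequal registers is reachable from an initial vertex with both registers set to the same number.

The extended graph has at most $N(2N+n+2)^2$ vertices, and its edges can be tested in polynomial time. Breadth-first search therefore decides safety, and finds a violation if there is one, in time polynomial in $|\mathcal R|$ and the input size. It remains to choose $\mathcal R$.

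*General automata.* Take all subsets of $Q$. This gives the stated time bound. Each vertex has an $O(n)$-bit name, so a nondeterministic machine can guess the path one vertex at a time in polynomial space. By Savitch's theorem and closure under complement, safety is in PSPACE.

*Listed tokens.* Let the words have total length $M$, and take their trie as the automaton, so that $n\le M+1$. Let $S$ be the set of their suffixes, including $\varepsilon$. If $q\cdot x\in F$, then $x\in S$, because $q$ is a node of the trie. Hence $R(v)=R(s)$, where $s$ is the longest prefix of $v$ in $S$. We may therefore take $\mathcal R=\{R(s):s\in S\}$. This family has at most $M+1$ members and is computable in polynomial time. ∎

## 5. Hardness

**Proof of Theorem C.** Membership is Theorem B. For hardness, let $A_1,\dots,A_m$, with $m\ge1$, be complete DFAs over $\{1,\dots,d\}$. Encode a word $y=j_1\cdots j_\ell$ injectively as
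$$\langle y\rangle=1\,(0^{j_1}1)\cdots(0^{j_\ell}1)\,1 .$$
A code word begins with $1$ and ends at its first occurrence of $11$. So no code word is a prefix of another.

Over the alphabet $\{0,1,b\}$, take the following tokens, all of one discarded kind:

- the letters $0$ and $b$;
- the *testers* $0^i\langle y\rangle$, for $1\le i\le m$ and $y$ rejected by $A_i$;
- the *wrappers* $bb\,0^m\langle y\rangle$, for all $y$.

This is an instance of case (b). For case (a), add the letter $1$ as a kept token. Every letter is then a token, so every word is complete. In both cases a word beginning with $1$ has head $1$, and that head is not discarded. The argument uses nothing else about this letter's kind.

*The automaton has polynomial size.* Start with the trie of $0^m$ and $bb0^m$, together with $1$ in case (a). From the node $0^i$, for $1\le i\le m$, the letter $1$ enters a decoder for $A_i$. The decoder stores a state of $A_i$ and the number $j\le d$ of zeros since the last $1$. On reading $1$ with $j>0$, it advances $A_i$ by the letter $j$ and resets the count. On reading $1$ with $j=0$, it moves to an accepting leaf if the stored state is rejecting. Attach to the node $bb0^m$ the same decoder for a one-state DFA that rejects everything. This construction takes polynomial time.

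*Scanning $v=b\,0^m\langle y\rangle r$, for arbitrary $y$ and $r$.* The head of $v$ is $b$. At a suffix $0^i\langle y\rangle r$ with $i\ge1$, the only tester that can be a prefix is $0^i\langle y\rangle$, since code words begin with $1$ and none is a prefix of another. So the head is $0^i\langle y\rangle$ if $A_i$ rejects $y$, and $0$ otherwise. The scanner thus tries $A_m,\dots,A_1$ in turn:

1. If some $A_i$ rejects $y$, the scanner discards everything before $r$, and $\operatorname{out}(v)=\operatorname{out}(r)$.
2. If all accept $y$, it reaches the initial $1$ of $\langle y\rangle$, and $\operatorname{out}(v)\ne\varepsilon$.

*Correctness.* Suppose all the $A_i$ accept some $y$. Then $(b,\;b0^m\langle y\rangle)$ is a violation: the whole word is one discarded token, while the right part has nonempty output by item 2.

Conversely, suppose $b$ is unsafe, and take $(u,v)$ from Lemma 1. The only noninitial $b$ in any token is the second letter of a wrapper. So the head of $uv$ is a wrapper, $u=b$ and $v=b0^m\langle y\rangle r$ for some $y$ and $r$. Then $\operatorname{out}(uv)=\operatorname{out}(r)$ and $\operatorname{out}(u)=\varepsilon$, so the violation says that $\operatorname{out}(v)\ne\operatorname{out}(r)$. By item 1, every $A_i$ accepts $y$.

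Thus $b$ is unsafe exactly when the $A_i$ accept a common word. Kozen's theorem and closure of PSPACE under complement finish the proof. ∎

## 6. The two local tests

Lemma 1 also gives the two remaining soundness theorems of [1]. The *observation* of a state is "discard" if its kind is in $I$, its kind if that is kept, and "reject" if the state is non-accepting or undefined.

A letter $b$ passes the *coalesced test* if every state $q$ with a $b$-transition is either a non-re-entrant $q_0$ or satisfies all of the following:

1. $\tau(q)\in I$.
2. $q_0\cdot b$ is defined, and $q\cdot bz$ and $q_0\cdot bz$ have the same observation for every $z$.
3. Every accepting state reachable from $q\cdot b$ has its kind in $I$.

The *state-equality test* asks instead that $q$ accept, that $q\cdot b=q_0\cdot b$, and that every accepting state reachable from $q$ have its kind in $I$. These conditions imply 1–3.

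**Theorem D** ([1], Theorems 3 and 4). *A letter passing either test is safe. Cutting a complete word before any occurrences of such letters gives complete chunks, whose outputs concatenate to the output of the whole word.*

*Proof.* Suppose $b$ passes but is unsafe, and take $(u,v)$ from Lemma 1. Write $v=yr$, where the token $uy$ is the head of $uv$. The state $q=q_0\cdot u$ has a $b$-transition and is reached by a nonempty word, so it satisfies 1–3.

By 1 and 3, both $u$ and $uy$ are discarded tokens. By 2, a nonempty prefix $x$ of $v$ is a token exactly when $ux$ is. So the head of $v$ is $y$, and $y$ is discarded, again by 2. Hence
$$\operatorname{out}(u)\operatorname{out}(v)=\operatorname{out}(r)=\operatorname{out}(uv),$$
a contradiction. A safe cut leaves two complete words, so several cuts can be made one at a time. ∎

Theorem 4 of [1] also has a clause on vacuous letters, which is immediate. A letter with no transition passes both tests and lies in no token. Any other passing letter has a transition from $q_0$, by condition 2.
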